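\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\df{\mathrm{d}}
\def\p{\partial}
\def\one{\mathbf{1}}
\def\uu{\mathbf{u}}
\def\UU{\mathbf{U}}
\def\ww{\boldsymbol{w}}
\def\sv{\boldsymbol{s}}
\def\rr{\boldsymbol{\rho}}
\def\II{\mathcal{I}}
\def\RR{\mathcal{R}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\LARGE\bf Hitting-Time Extreme-Value Copulas:\\[2mm] Full Likelihood in Polynomial Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}

The density of an extreme-value copula is a sum over all partitions of the variables, and flexible models are therefore usually fitted by pairwise methods. We construct a class of absolutely continuous extreme-value copulas for which this sum can be evaluated to any relative accuracy in randomized polynomial time, whatever the strength of dependence. The construction uses the hitting times of a Markov chain on an arbitrary network. The class is closed under margins and approximates every bivariate extreme-value copula. It contains a family with a separate tail dependence coefficient for each pair of variables and explicit extremal coefficients of all orders. For this family we give a polynomial-time estimator that asymptotically attains the Cram\'er--Rao bound, even if the dimension grows as a small power of the sample size. The likelihood stays tractable when a fixed number of latent factors is added, but adding a second network makes it NP-hard to approximate.

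\medskip\noindent
{\bf Short title}: Hitting-Time Extreme-Value Copulas

\section{Introduction}

Extreme-value copulas describe the limiting dependence of componentwise maxima. Each of them can be written as
\begin{equation}\label{eq-ev}
C(\uu)=\exp\{-\ell(\ww)\},\qquad \ell(\ww)=\E\max_{1\le j\le d}w_jW_j,\qquad w_j=-\ln u_j,
\end{equation}
where $\ell$ is the stable tail dependence function and the spectral vector $(W_1,\ldots,W_d)$ has nonnegative components with mean one (de Haan, 1984). Differentiating $C$ once in each argument produces one term for each partition of $\{1,\ldots,d\}$. Castruccio et al.\ (2016) found that direct evaluation of this sum stops being practical at about $d=11$.

Most inference therefore avoids the full likelihood. Pairwise likelihoods (Padoan et al., 2010), Vecchia approximations (Huser et al., 2024) and proxy likelihoods (Wixson and Cooley, 2026) replace it with a simpler criterion. Occurrence times of the maxima reduce the sum to one term (Stephenson and Tawn, 2005), but they are not always recorded and their use can cause bias (Wadsworth, 2015). Dombry et al.\ (2017) and Huser et al.\ (2019) sample the partition by Markov chain Monte Carlo, without a polynomial bound on the running time.

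Some special models are easier to handle. Recursions are known for the logistic and nested logistic densities (Shi, 1995; Vettori et al., 2020), which have at most $d-1$ parameters. Stable mixtures (Foug\`eres et al., 2009; Reich and Shaby, 2012) trade the sum for an integral with one dimension per latent factor. The copulas of Joe and Hu (1996) have a parameter for each pair, but the pair-specific weights at a variable sum to at most one, so that most of them must be small when $d$ is large.

Lee and Joe (2018) and Krupskii and Genton (2021) obtained flexible models as limits of factor copulas. In terms of (\ref{eq-ev}), the conditional normal extreme-value copulas of the latter paper have a spectral vector with a Gaussian copula. They cover spatial, factor and group structures, and they are fitted by pairwise methods. Krupskii and Genton (2021) ask for efficient estimation based on higher-dimensional margins and for tractable special cases. Behind this request is a general question. Can an extreme-value copula combine a density, freely varying dependence for every pair, and a full likelihood that is computable in high dimensions?

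In this paper, we show that it can. We replace the Gaussian copula of the spectral vector by taking $W_j$ proportional to $e^{-T_j}$, where $T_j$ is the time at which a Markov chain first visits $j$. Once the variables are sorted by their observed values, every mixed derivative of $\ell$ factorizes, whatever the graph on which the chain moves. The sum over partitions then becomes a sum of $d+1$ permanents of nonnegative matrices. Our main results are a polynomial-time algorithm for the full and censored likelihoods (Proposition \ref{p-alg}) and a polynomial-time efficient estimator in growing dimension (Proposition \ref{p-eff}). We know of no earlier absolutely continuous extreme-value family with $d(d-1)/2$ free tail dependence coefficients for which either result has been proved.

Several ingredients come from other areas. The law of $(T_1,\ldots,T_d)$ is of multivariate phase type (Assaf et al., 1984). Poisson systems of Markov paths and their connection with capacity are familiar from random interlacements (Sznitman, 2010), and capacities appear as extremal coefficients of singular max-stable models in Molchanov and Strokorb (2016). Linking observations into tracks by bipartite matchings is a standard device in target tracking (Oh et al., 2009). The algorithm for permanents is due to Jerrum et al.\ (2004).

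Section \ref{sec-model} defines the copulas and describes the dependence that they can generate. Section \ref{sec-est} treats the likelihood and estimation, and Section \ref{sec-disc} discusses limitations. The propositions are proved in the Appendix.

\section{Hitting-time copulas and their properties}\label{sec-model}

\subsection{Construction}

Let $X$ be a continuous-time Markov chain on $\{1,\ldots,N\}$ with generator $Q=(q_{ab})$, where $N\ge d$. We call $1,\ldots,d$ the \emph{sites} and the other states \emph{hidden}. Let $\nu$ be a nonnegative vector of initial weights with sum $|\nu|$, and write $\E_\nu=\sum_a\nu_a\E_a$, where $\E_a$ refers to the chain started at $a$. For a site $j$, let $T_j=\inf\{t\ge0:X_t=j\}\le\infty$ and assume that $m_j=\E_\nu e^{-T_j}>0$. The \emph{hitting-time copula} is the extreme-value copula with
\begin{equation}\label{eq-lq}
\ell_Q(\ww)=\E_\nu\max_{1\le j\le d}\frac{w_je^{-T_j}}{m_j}.
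\end{equation}
Rescaling $\nu$ does not change $\ell_Q$, so this function has the form (\ref{eq-ev}).

The copula has a simple interpretation. Particles, or storms, are born at the points of a Poisson process on $\mathbb{R}$ with intensity $|\nu|e^t\,\df t$. Each starts from a state drawn from $\nu/|\nu|$ and moves as an independent copy of $X$. Let $Y_j$ be the first time at which any particle visits site $j$. The expected number of particles that visit some site $j$ before time $s_j$ is
\begin{equation}\label{eq-L}
L(\sv)=\E_\nu\max_j e^{s_j-T_j},\qquad\text{and so}\qquad \P(Y_1>s_1,\ldots,Y_d>s_d)=e^{-L(\sv)}.
\end{equation}
The variables $U_j=\exp(-m_je^{Y_j})$ therefore follow the hitting-time copula. Only finitely many particles are born before all sites have been visited, which gives an exact simulation method.

\subsection{Properties and special cases}

Every margin of a hitting-time copula is again one: the discarded sites become hidden states. We write $\theta(A)=\ell(\one_A)$ for the extremal coefficient of a set $A$ of sites, and $\lambda_{ij}=2-\theta(\{i,j\})$ for the upper tail dependence coefficient.

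\medskip
\textbf{Example 1:} Start the chain at a hidden state, and let it jump to site $j$ at rate $q_j$ from every other state. The $T_j$ are then independent exponential variables. This gives a one-factor copula of Lee and Joe (2018), that is, a conditional normal extreme-value copula with the identity correlation matrix. Its tail functions are $b_{j|0}(w_j|w_0)=\{1-(m_jw_0/w_j)^{q_j}\}_+$, where $m_j=q_j/(1+q_j)$.

\medskip
\textbf{Example 2:} By routing the chain through hidden states, each ordered pair of sites can be given its own phase-type travel time. Such laws are weakly dense among the laws on $(0,\infty)$ (Asmussen, 2003, Theorem III.4.2). It follows that every bivariate extreme-value copula is a limit of hitting-time copulas. Indeed, it suffices to treat a spectral vector with finitely many values, all positive. Choose $c$ so that $\Delta=c+\ln(W_1/W_2)>0$. Start the chain at site 1, and let the law of the travel time to site 2 tend to that of $\Delta$ under the measure $W_1\,\df\P$. Then $m_2\to e^{-c}$ and $\ell_Q(\ww)\to\E\max(w_1W_1,w_2W_2)$.

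\medskip
The next family is parametrized directly by its tail dependence coefficients. Call a positive definite correlation matrix $R$ a \emph{potential matrix} if $R^{-1}$ has nonpositive off-diagonal entries and positive row sums; see Dellacherie et al.\ (2014) for the theory of such matrices.

\begin{prop}\label{p-pot}\rm
Let $R$ be a $d\times d$ potential matrix, $\nu=R^{-1}\one$ and $Q=I-\diag(\nu)^{-1}R^{-1}$. Then $Q$ is a generator and $m_1=\cdots=m_d=1$. The resulting copula $C_R$ satisfies
$$
\theta(A)=\one^\top (R_{AA})^{-1}\one\quad\text{for every nonempty }A,\qquad \lambda_{ij}=\frac{2R_{ij}}{1+R_{ij}}.
$$
\end{prop}
\emph{Proof:} See Appendix \ref{a-pot}.

\medskip
The potential matrices contain a neighborhood in $\mathbb{R}^{d(d-1)/2}$ of every equicorrelation matrix with correlation in $(0,1)$. The choice $R=I$ gives independence, and comonotonicity is obtained as $R\to\one\one^\top$. The margin of $C_R$ on $A$ has the same extremal coefficients as $C_{R_{AA}}$, although the two copulas need not be equal.

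\subsection{Parsimonious dependence structures}

\subsubsection{Copulas with spatial and network dependence}

For distinct points $x_j$ on a line, $R_{ij}=\exp(-|x_i-x_j|)$ is a potential matrix, as its tridiagonal inverse shows. On a lattice or any other graph, one can start from a Gaussian conditional autoregression.

\medskip
\textbf{Example 3:} Let $\Theta$ be a weighted graph Laplacian plus a positive diagonal matrix. Choose a positive diagonal nugget $D$ so that $\Theta^{-1}+D$ has a constant diagonal. The identities
$$
(\Theta^{-1}+D)^{-1}=D^{-1}-D^{-1}(\Theta+D^{-1})^{-1}D^{-1}=D^{-1}(\Theta+D^{-1})^{-1}\Theta
$$
and the nonnegativity of $(\Theta+D^{-1})^{-1}$ show that the corresponding correlation matrix is a potential matrix. If $\Theta^{-1}$ already has a constant diagonal, as for a stationary model on a torus, no nugget is needed.

\medskip
Outside the family $C_R$, strong dependence can follow the geometry of any weighted graph without a nugget.

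\begin{prop}\label{p-res}\rm
Consider a connected graph on the sites with symmetric edge weights $c_{ij}$ and effective resistances $\Gamma_{ij}$. Let $\nu$ be uniform and $q_{ij}=\sigma d\,c_{ij}$ for $i\ne j$. Then
$$
\frac{\Gamma_{ij}}{16}\le\lim_{\sigma\to\infty}\sigma(1-\lambda_{ij})\le\Gamma_{ij}.
$$
\end{prop}
\emph{Proof:} See Appendix \ref{a-res}.

\medskip
The same matrices $\Gamma$ parametrize the H\"usler--Reiss models with extremal total positivity (R\"ottger et al., 2023).

\subsubsection{Copulas with group and factor structure}

A symmetric matrix with unit diagonal, off-diagonal entries in $[0,1)$ and $R_{ik}\ge\min(R_{ij},R_{jk})$ for all $i,j,k$ is a potential matrix (Mart\'inez et al., 1994). The copulas $C_R$ thus reproduce the tail dependence matrix of every nested logistic model, and in particular those of nested groups of variables.

Latent factors with arbitrary loadings can also be added. For $K\ge0$, let
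\begin{equation}\label{eq-model}
\ell(\ww)=\ell_Q(\gamma_{01}w_1,\ldots,\gamma_{0d}w_d)+\sum_{l=1}^Kx_l^{\alpha_l},\qquad x_l=\sum_{j=1}^d(\gamma_{lj}w_j)^{1/\alpha_l}.
\end{equation}
Here $0<\alpha_l\le1$, $\gamma_{0j}>0$, $\gamma_{lj}\ge0$ and $\sum_{l=0}^K\gamma_{lj}=1$, and each factor has a nonzero loading. This model has $K$ positive stable factors, and the network describes the residual dependence.

\subsection{Parameter identifiability}

By Proposition \ref{p-pot}, $R_{ij}=\lambda_{ij}/(2-\lambda_{ij})$, so $R$ is identifiable in every dimension. More generally, once the constants $m_j$ are fixed, hitting-time copulas share with Gaussian copulas the property of being determined by their bivariate margins.

\begin{prop}\label{p-id}\rm
Consider two hitting-time copulas, with any numbers of hidden states, such that $\nu_j>0$ at every site. If they have the same $m_1,\ldots,m_d$ and the same bivariate margins, then they are equal.
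\end{prop}
\emph{Proof:} See Appendix \ref{a-id}.

\section{Parameter Estimation}\label{sec-est}

\subsection{Full and censored likelihoods}

Let $C$ be the copula of model (\ref{eq-model}). For a nonempty set $J$ of sites, let $\p_JC$ be its mixed derivative in the variables $u_j$, $j\in J$. This is the density if $J$ contains all sites, and a censored likelihood otherwise.

Fix $\uu\in(0,1)^d$ and put $s_j=\ln(\gamma_{0j}w_j/m_j)$. Outside a null set the $s_j$ are distinct, and we relabel the sites so that $s_1<\cdots<s_d$. Add a state $0$, denote the coordinate vectors by $e_0,\ldots,e_N$, and define
$$
\bar Q=\begin{pmatrix}1&\nu^\top\\0&Q\end{pmatrix},\qquad \bar Q_k=D_k\bar QD_k,\qquad
\Psi_{ij}=e^{(s_{i+1}-s_i)\bar Q_i}\cdots e^{(s_j-s_{j-1})\bar Q_{j-1}}\quad(i<j),
$$
where $D_k=I-\sum_{j=k+1}^de_je_j^\top$ and $\Psi_{ii}=I$. Let $v$ be the row vector that equals $1$ at state $0$, zero at the sites, and $\nu_H^\top(I-Q_{HH})^{-1}$ on the set $H$ of hidden states. Put
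\begin{equation}\label{eq-rab}
r_j=e^{s_1}v\Psi_{1j}\bar Qe_j,\qquad a_{ij}=e_i^\top\Psi_{ij}\bar Qe_j\quad(i<j),\qquad b_i=e_i^\top\Psi_{id}\one .
\end{equation}
These numbers are nonnegative, because the row vectors $v\Psi_{1j}$ and $e_i^\top\Psi_{ij}$, $i<j$, are nonnegative and vanish at $j$. They describe particles that visit no site $k$ before time $s_k$. Such particles arrive at $j$ at time $s_j$ at rate $r_j$. A particle that is at $i$ at time $s_i$ makes this arrival at rate $a_{ij}$, and it respects all later constraints with probability $b_i$.

Set $a_{ij}=0$ for $i>j$. For the factors, let $\tilde V_1,\ldots,\tilde V_K$ be independent with $\E e^{-t\tilde V_l}=\exp\{x_l^{\alpha_l}-(x_l+t)^{\alpha_l}\}$, and set
$$
a_{jj}=\sum_{l=1}^K\tilde V_l\,(\gamma_{lj}w_j)^{1/\alpha_l}/\alpha_l ,
$$
which is zero if $K=0$. Recall that the permanent of a square matrix is $\per M=\sum_\tau\prod_iM_{i,\tau(i)}$, the sum being over all permutations.

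\begin{prop}\label{p-lik}\rm
The copula $C$ is absolutely continuous. Whenever the $s_j$ are distinct,
\begin{equation}\label{eq-lik}
\p_JC(\uu)=\frac{C(\uu)}{\prod_{j\in J}u_jw_j}\sum_{k=0}^{|J|}\frac{\E\per M_k}{(k!)^2},\qquad
M_k=\begin{pmatrix}(a_{ij})_{i,j\in J}&b_J\one_k^\top\\ \one_kr_J^\top&0_{k\times k}\end{pmatrix},
\end{equation}
and $-\ln C(\uu)=\sum_{j=1}^dr_jb_j+\sum_{l=1}^Kx_l^{\alpha_l}$.
\end{prop}
\emph{Proof:} See Appendix \ref{a-lik}.

\medskip
If $\nu_j>0$ at every site, then all $r_jb_j$ are positive, and so is the density.

\subsection{Computation of the likelihood}

We say that the input $(Q,\nu,\gamma,\alpha,\uu)$ has \emph{size at most} $\beta$ if
\begin{enumerate}
\item $N$, $K$ and all $|q_{ab}|$, $\nu_a$ and $1/\alpha_l$ are at most $\beta$;
\item all $w_j$, all $|s_i-s_j|$ with $i\ne j$, and all nonzero $|q_{ab}|$, $\nu_a$ and $\gamma_{lj}$ lie in $[2^{-\beta},2^\beta]$.
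\end{enumerate}
An algorithm is told which entries are zero and reads as many binary digits of the others as it needs. Running times count bit operations.

\begin{prop}\label{p-alg}\rm
There is a randomized algorithm that, given an input of size at most $\beta$, a set $J$ and $\varepsilon,\eta\in(0,1)$, decides whether $\p_JC(\uu)=0$. If not, it returns $\ln\p_JC(\uu)$ with error at most $\varepsilon$, with probability at least $1-\eta$. Its running time is $(d+1)^K$ times a polynomial in $\beta$, $1/\varepsilon$ and $\ln(1/\eta)$.
\end{prop}
\emph{Proof:} See Appendix \ref{a-alg}.

\medskip
No sparsity or weak dependence is assumed, and $\uu$ need not come from the model. The result also covers prediction, since $\P(U_j\le u_j,\ j\notin J\mid\UU_J=\uu_J)$ is the ratio of $\p_JC(\uu)$ to the density of a margin. The matrices $M_k$ have order at most $2d$, and Chen et al.\ (2026) have recently reduced the cost of approximating a permanent to nearly cubic in the order.

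The restriction to a single chain cannot be dropped.

\begin{prop}\label{p-hard}\rm
Consider the copulas with $\ell=(\ell_{Q}+\ell_{Q'})/2$ for two chains on the same sites. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized algorithm approximates their log-density to within $d$, with probability at least $3/4$, in time polynomial in the size of the input.
\end{prop}
\emph{Proof:} See Appendix \ref{a-hard}.

\subsection{Efficient estimation in high dimensions}

Let $\UU_1,\ldots,\UU_n$ be independent observations from $C_R$, $d\ge2$. The parameter $\rr=(R_{ij})_{i<j}$ has $p=d(d-1)/2$ components. Write $c_{\rr}$ for the density and $\II$ for the Fisher information of one observation. For $0<\delta<1$, let $\RR_d(\delta)$ be the set of potential matrices such that
$$
(R^{-1})_{ij}\le-\delta\quad(i\ne j),\qquad (R^{-1}\one)_i\ge\delta,\qquad (R^{-1})_{ii}\le1/\delta .
$$
As $\delta\to0$, these sets exhaust the interior of the parameter space. We use the classical one-step construction.
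\begin{enumerate}
\item Let $g_{ij}(\uu)=2\min(w_i,w_j)-1$ and $\tilde\rr=n^{-1}\sum_tg(\UU_t)$.
\item Approximate each score $\nabla\ln c_{\tilde\rr}(\UU_t)$ by a vector $\hat\psi_t$ of forward differences with step $n^{-2}$, using Proposition \ref{p-alg} with error $n^{-4}$ and failure probability $n^{-3}$.
\item Put $\hat\rr=\tilde\rr+\big(\sum_t\hat\psi_t\hat\psi_t^\top\big)^{-1}\sum_t\hat\psi_t$. If step 2 or 3 is undefined, put $\hat\rr=\tilde\rr$.
\end{enumerate}

\begin{prop}\label{p-eff}\rm
There are absolute constants $c,c'>0$ with the following properties. Let $R\in\RR_d(\delta)$, $0<\varepsilon<1$ and $n\ge\{d/(\delta\varepsilon)\}^c$. With probability at least $1-\varepsilon$, the estimator is computed in time at most $n^c$ and
$$
\Big\|\hat\rr-\rr-\II^{-1}\frac1n\sum_{t=1}^n\nabla\ln c_{\rr}(\UU_t)\Big\|\le\frac1n\Big(\frac{d}{\delta\varepsilon}\Big)^c .
$$
If $n\to\infty$ and $d/\delta\le n^{c'}$, then $\sqrt n\,z^\top\II^{1/2}(\hat\rr-\rr)\to N(0,1)$ in distribution, for any sequences of matrices $R\in\RR_d(\delta)$ and unit vectors $z\in\mathbb{R}^p$.
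\end{prop}
\emph{Proof:} See Appendix \ref{a-eff}.

\medskip
Thus a sample size and a computing time that are both polynomial in $d/\delta$ suffice to reach the efficiency of the full likelihood for all $d(d-1)/2$ parameters.

\section{Discussion}\label{sec-disc}

The sum over partitions does not force a choice between pair-specific dependence and full likelihood inference. Hitting-time copulas accommodate network, group and factor structures, and their likelihoods and predictive distribution functions can be approximated in polynomial time.

The results have several limits. They concern a new class and give no algorithm for general conditional normal or H\"usler--Reiss copulas. Potential matrices satisfy $R_{ik}\ge R_{ij}R_{jk}$, so the family $C_R$ is better suited to networks and lattices than to smooth fields in the plane. Proposition \ref{p-eff} assumes known margins and an interior parameter, which excludes exactly sparse $R^{-1}$. With estimated margins a separate analysis is needed, because the density can jump where two of the $s_j$ coincide. Finally, our guarantees are theoretical, and the practical speed of the algorithm and the fit to data remain to be studied.

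\setcounter{section}{1}
\setcounter{subsection}{0}
\renewcommand{\thesection}{\Alph{section}}
\section*{Appendix}

For $z>0$, let $G(z)=(zI-Q)^{-1}$ and $h_{ij}(z)=\E_ie^{-zT_j}$. For a set $A$ of sites, let $T_A=\min_{j\in A}T_j$ and $n_i^A=\E_\nu(e^{-T_A};X_{T_A}=i)$. The strong Markov property gives
\begin{equation}\label{eq-sm}
h_{ij}(z)=\frac{G_{ij}(z)}{G_{jj}(z)},\qquad m_j=\sum_{i\in A}n_i^Ah_{ij}(1)\quad(j\in A).
\end{equation}

\subsection{Proof of Proposition \ref{p-pot}}\label{a-pot}

The off-diagonal entries of $Q$ are nonnegative and $Q\one=\one-\diag(\nu)^{-1}\nu=0$. Since $G(1)=R\diag(\nu)$, we have $h_{ij}(1)=R_{ij}$, and so $m_j=(\nu^\top R)_j=1$. Now (\ref{eq-sm}) gives $n^A=(R_{AA})^{-1}\one$, and $\theta(A)=\E_\nu e^{-T_A}=\one^\top n^A$. For $A=\{i,j\}$ this equals $2/(1+R_{ij})$. \hfill$\Box$

\subsection{Proof of Proposition \ref{p-res}}\label{a-res}

Take $|\nu|=1$ and let the $T_j$ be the hitting times for $\sigma=1$. The spectral vector is then $W_j=e^{-T_j/\sigma}/\E_\nu e^{-T_j/\sigma}$, and $\sigma(W_j-1)\to\E_\nu T_j-T_j$ in $L^1$. As $1-\lambda_{ij}=\E_\nu|W_i-W_j|/2$, the limit exists and equals
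$$
M=\E_\nu(\Delta-\E_\nu\Delta)_+=\E_\nu(\E_\nu\Delta-\Delta)_+,\qquad\Delta=T_j-T_i .
$$
Put $x=\E_iT_j$ and $y=\E_jT_i$, and assume by symmetry that $x\ge y$. The commute time identity gives $x+y=\Gamma_{ij}$, and the cyclic tour identity with the random target lemma gives $\E_\nu\Delta=x-y$ (Aldous and Fill, 2002, Chapters 2 and 3). Given $\Delta>0$, the variable $\Delta$ has the law of $T_j$ under $\P_i$. Given $\Delta<0$, its mean is $-y$. Hence $\P_\nu(\Delta>0)=x/(x+y)\ge1/2$. It follows that $M\le\E_\nu\Delta_+\le\Gamma_{ij}$. Restricting the second expression for $M$ to $\Delta<0$ and to $\Delta>0$ gives
$$
M\ge\frac{xy}{x+y}\ge\frac y2,\qquad M\ge\frac12\{\E_i(x-T_j)_+-y\}.
$$

Under $\P_i$, the time $\xi$ spent at $i$ before $T_j$ is exponential. The excursions from $i$ form a Poisson process indexed by the time spent at $i$. Therefore $\E_i(T_j\mid\xi)=h+(x-h)\xi/\E_i\xi$, where $h$ is the mean duration of the final passage from $i$ to $j$. By reversibility, the final passage from $j$ to $i$ has the same mean duration, so $h\le y$. Jensen's inequality now gives $\E_i(x-T_j)_+\ge(x-h)/e\ge(x-y)/e$.

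If $y\ge\Gamma_{ij}/8$, the first bound gives $M\ge\Gamma_{ij}/16$. Otherwise the second gives $M\ge\{3/(4e)-1/8\}\Gamma_{ij}/2>\Gamma_{ij}/16$. \hfill$\Box$

\subsection{Proof of Proposition \ref{p-id}}\label{a-id}

The $(i,j)$ margin and $m_i,m_j$ determine $\E_\nu\max(e^{s_i-T_i},e^{s_j-T_j})$. Its left derivative in $s_i$ at $(s_i,s_j)=(0,t)$, $t\ge0$, is
\begin{equation}\label{eq-biv}
\E_\nu(e^{-T_i};T_j>T_i+t)=\E_\nu(e^{-T_i};T_j>T_i)\,\P_i(T_j>t).
\end{equation}
The value at $t=0$ is at least $\nu_i>0$. Dividing by it determines $\P_i(T_j>t)$, and hence $h_{ij}(z)$ for all sites $i,j$ and all $z>0$.

The principal submatrices of $zI-Q$ are strictly diagonally dominant. By Jacobi's identity for complementary minors, those of $G(z)$ are invertible, and by (\ref{eq-sm}) so are those of $h(z)$.

Start the chain at site $i$, and let $\tau$ be the time of its first visit to another site. Put $k_{ij}(z)=\E_i(e^{-z\tau};X_\tau=j)$. The equations $h_{il}(z)=\sum_{j\ne i}k_{ij}(z)h_{jl}(z)$, for sites $l\ne i$, determine $k_{ij}(z)$. These Laplace transforms determine the Markov renewal process of successive sites and arrival times, and hence the law of $(T_1,\ldots,T_d)$ under $\P_i$. Finally, (\ref{eq-sm}) with $A=\{1,\ldots,d\}$ determines $n^A$, and $L(\sv)=\sum_in_i^A\,\E_i\max_je^{s_j-T_j}$. \hfill$\Box$

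\subsection{Proof of Proposition \ref{p-lik}}\label{a-lik}

The main step is the following factorization. Here $\p_B$ denotes differentiation in the variables $s_j$, $j\in B$.

\medskip
\emph{Lemma 1:} If $s_1<\cdots<s_d$ and $B=\{j_1<\cdots<j_k\}$, then
$$
\omega_B:=(-1)^{k-1}\p_BL(\sv)=r_{j_1}a_{j_1j_2}\cdots a_{j_{k-1}j_k}b_{j_k}.
$$

\emph{Proof of Lemma 1:} Call a particle admissible at time $t$ if, up to that time, it has not visited any site $j$ before $s_j$. Let $y_a(t)$ be the expected number of admissible particles in state $a\ge1$, and put $y_0(t)=e^t$.

Before time $s_1$, admissible particles occupy only hidden states, and
$$
y_H(t)=\int_0^\infty e^{t-x}\nu_H^\top e^{xQ_{HH}}\,\df x=e^t\nu_H^\top(I-Q_{HH})^{-1}.
$$
Thus $y(t)=e^tv$ for $t\le s_1$. The row vector $y$ is continuous. On $(s_k,s_{k+1})$ it vanishes at the sites $k+1,\ldots,d$ and satisfies the forward equation $y'=y\bar Q_k$. Hence $y(s_d)=e^{s_1}v\Psi_{1d}$.

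By (\ref{eq-L}), $L(\sv)$ is the expected number of particles that are born before $s_d$ and are not admissible at $s_d$. So $L(\sv)=y(s_d)f$, where $f=(|\nu|,-1,\ldots,-1)^\top$. Direct multiplication shows that $v\bar Q_0=v$ and $\bar Q_df=\bar Qf=0$. We can therefore separate the variables:
$$
L(\sv)=vF_1(s_1)F_2(s_2)\cdots F_d(s_d)f,\qquad F_j(t)=D_{j-1}e^{t\bar Q_{j-1}}e^{-t\bar Q_j}.
$$
Inserting $D_{j-1}$ changes nothing, because the row vector on its left vanishes at the sites $j,\ldots,d$. The matrix $D_{j-1}$ commutes with $\bar Q_{j-1}$, and $D_{j-1}(\bar Q_{j-1}-\bar Q_j)=-D_{j-1}\bar Qe_je_j^\top$. It follows that
$$
F_j'(t)=-\big(e^{t\bar Q_{j-1}}D_{j-1}\bar Qe_j\big)\big(e_j^\top e^{-t\bar Q_j}\big),
$$
which has rank at most one. Replacing $F_j$ by $F_j'$ for each $j\in B$ cuts the product into scalars:
$$
\p_BL=(-1)^kr_{j_1}a_{j_1j_2}\cdots a_{j_{k-1}j_k}\;e_{j_k}^\top\Psi_{j_kd}f .
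$$
The vector $e_{j_k}^\top\Psi_{j_kd}$ vanishes at state $0$, so the last factor is $-b_{j_k}$. \hfill$\Box$

\medskip
\emph{Proof of Proposition \ref{p-lik}:} The first term of (\ref{eq-model}) is $L(\sv)$. Since $L(\sv+t\one)=e^tL(\sv)$, Lemma 1 gives $L=\sum_j\p_jL=\sum_jr_jb_j$. This proves the formula for $\ln C$.

Let $V_1,\ldots,V_K$ be independent with $\E e^{-tV_l}=e^{-t^{\alpha_l}}$. Then $C(\uu)=\E\exp\{-L(\sv)-\sum_lV_lx_l\}$. The second term in the exponent is a sum of functions of one $s_j$ each. We may differentiate under the expectation because $x_l>0$, and weighting the law of $V_l$ by $e^{-V_lx_l}$ gives the law of $\tilde V_l$. With $\df s_j/\df u_j=-1/(u_jw_j)$, the chain rule gives
\begin{equation}\label{eq-part}
\p_JC(\uu)=\frac{C(\uu)}{\prod_{j\in J}u_jw_j}\,\E\sum_{J_0\subseteq J}\ \prod_{j\in J_0}a_{jj}\sum_{\pi}\prod_{B\in\pi}\omega_B,
\end{equation}
where $\pi$ runs over the partitions of $J\setminus J_0$.

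Consider a permutation that contributes to $\per M_k$. It sends the $k$ added rows to $k$ elements of $J$, and $k$ elements of $J$ to the added columns. Every other $i\in J$ is sent to some $j\ge i$. It thus splits $J$ into a set $J_0$ of fixed points and $k$ increasing paths. By Lemma 1, its weight is the term of (\ref{eq-part}) whose blocks are these paths. Each term with $k$ blocks arises from exactly $(k!)^2$ permutations, which differ in the assignment of the added rows and columns. This proves (\ref{eq-lik}). The padding device is that of Friedland and Levy (2006).

It remains to exclude a singular component. Given $V_1,\ldots,V_K$, take variables $Y_j'\le\infty$, independent of each other and of the particles, with the continuous survival functions $s_j\mapsto\exp\{-\sum_lV_l(\gamma_{lj}w_j)^{1/\alpha_l}\}$. As a function of $\sv$, $C(\uu)$ is the joint survival function of the variables $\min(Y_j,Y_j')$. One particle cannot be at two sites at once, and two different particles almost surely have no hitting time in common. So these variables are almost surely distinct. Their survival function is smooth wherever the $s_j$ are distinct, and hence their law has a density. \hfill$\Box$

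\subsection{Proof of Proposition \ref{p-alg}}\label{a-alg}

We use the theorem of Jerrum et al.\ (2004): the permanent of a nonnegative rational matrix can be approximated within a factor $e^{\pm\varepsilon}$, with probability at least $1-\eta$, in time polynomial in the bit length of the matrix, $1/\varepsilon$ and $\ln(1/\eta)$. Whether the permanent is zero can be decided by searching for a perfect matching.

\emph{Matrix entries.} Call a number moderate if it is zero or lies in $[2^{-\zeta},2^{\zeta}]$, where $\zeta$ is bounded by a polynomial in $\beta$. Each $m_j$ is moderate, since a shortest path to $j$ from the support of $\nu$ gives $\{2^{-\beta}/(1+\beta)\}^N\le m_j\le\beta^2$. So the $|s_j|$ are polynomially bounded.

For $t=s_{k+1}-s_k$, write $e^{t\bar Q_k}=e^{-\beta t}e^{t(\bar Q_k+\beta I)}$. The series for the last exponential has nonnegative terms. A shortest path shows that each nonzero entry of $e^{t\bar Q_k}$ is at least $e^{-\beta t}\min_{0\le i\le N}(2^{-\beta}t)^i/i!$. It is also at most $e^{t\|\bar Q_k\|}$, so it is moderate. The Neumann series for $\{(1+\beta)I-(Q_{HH}+\beta I)\}^{-1}$ gives the same kind of lower bound for the nonzero entries of $v$, and those on $H$ sum to at most $|\nu|$.

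All the numbers in (\ref{eq-rab}) are therefore moderate. Truncated Taylor series and Gaussian elimination with polynomially many digits identify those that vanish and give the others to relative accuracy $\varepsilon/(20d)$. Since $M_k$ is nonnegative and has order at most $2d$, this changes $\ln\per M_k$ by at most $\varepsilon/8$. The logarithm of the prefactor in (\ref{eq-lik}) is computed to within $\varepsilon/8$ in the same way. For $K=0$, it only remains to approximate $|J|+1$ permanents.

\emph{Factors.} Let $K\ge1$. The sum $\sum_k\per M_k/(k!)^2$ is a polynomial in $\tilde V_1,\ldots,\tilde V_K$ with nonnegative coefficients and degree at most $d$. Put $\varepsilon_1=\varepsilon/(8K)$. Suppose that the law of each $\tilde V_l$ is replaced by a positive measure whose moments of orders $0,\ldots,d$ are correct within a factor $1\pm\varepsilon_1$. The logarithm of the expectation then changes by at most $\varepsilon/4$.

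We construct such a measure with at most $d+1$ atoms. The $i$th cumulant of $\tilde V_l$ is $\alpha_lx_l^{\alpha_l-i}\prod_{j=1}^{i-1}(j-\alpha_l)$. Its moments $\mu_0,\ldots,\mu_{d+1}$ can therefore be computed by the usual recursion. As $\mu_i\ge\mu_1^i$, they lie in $[2^{-\zeta},2^\zeta]$ for a polynomially bounded $\zeta$. Let $\varepsilon_2=\varepsilon_1/(16d)$ and $M=2^{2\zeta}/\varepsilon_2$. Take a rational grid of polynomial size from $1/M$ to $M$, with ratios of consecutive points at most $1+\varepsilon_2$. Round $\tilde V_l$ down to this grid, and send values outside $[1/M,M]$ to zero. For $1\le i\le d$, this lowers the $i$th moment by at most
$$
d\varepsilon_2\mu_i+\frac{\mu_{i+1}}M+\frac1M\le(d+2)\varepsilon_2\mu_i\le\frac{\varepsilon_1\mu_i}4 .
$$
Hence there are nonnegative weights on the grid and zero that match sufficiently accurate rational values of $\mu_0,\ldots,\mu_d$ within a factor $1\pm\varepsilon_1/2$. Linear programming finds such weights in polynomial time, and Carath\'eodory's reduction leaves at most $d+1$ of them nonzero.

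The expectation in (\ref{eq-lik}) is thus approximated by a positive combination of at most $(d+1)^{K+1}$ permanents, whose diagonal entries are computed to the same relative accuracy as the other entries. Approximate each permanent within a factor $e^{\pm\varepsilon/4}$, with failure probability $\eta/(d+1)^{K+1}$. The total error is below $\varepsilon$. \hfill$\Box$

\subsection{Proof of Proposition \ref{p-hard}}\label{a-hard}

We use the reduction from 3-SAT to three-dimensional matching in Garey and Johnson (1979, Section 3.1.2). It produces a set with three layers and the following triples, each listed in the order of the layers:
\begin{itemize}
\item $(A_{ij},B_{ij},\bar Z_{ij})$ and $(A_{i,j+1},B_{ij},Z_{ij})$, for each variable $i$ and clause $j$, with $j$ read cyclically;
\item $(S_j,S_j',Z)$, where $Z$ is any of the elements $Z_{ij},\bar Z_{ij}$ that represents a literal of clause $j$;
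\item $(G_k,G_k',Z)$, for auxiliary pairs $(G_k,G_k')$ and every $Z$ in the third layer.
\end{itemize}
It is NP-hard to decide whether this set can be partitioned into listed triples.

Take its $d$ elements as sites, numbered layer by layer, and let $\nu=\one$ for both chains. The chain $Q'$ has rate one on the arcs $A_{i,j+1}\to B_{ij}\to Z_{ij}$. The chain $Q$ has rate one on the arcs of all other triples. In each chain, a site of the middle layer has at most one predecessor. So the directed paths with three vertices in the two chains are exactly the listed triples.

Let $\ln w_j=jd-t$. Since $1\le m_j\le d$, the $s_j$ are increasing for both chains, with gaps of at least one. As in (\ref{eq-part}), the density is a computable prefactor times $P=\sum_\pi\prod_{B\in\pi}(\omega_B+\omega_B')$. All $r_j$ and $b_j$ are positive, and $a_{ij}>0$ exactly when the chain can reach $j$ from $i$. By Lemma 1, blocks of positive weight have at most three elements, and those with three are the listed triples.

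Each block weight is $e^{-t}$ times its value at $t=0$. By Appendix \ref{a-alg}, the nonzero values at $t=0$ lie in $[e^{-\zeta},e^\zeta]$, with $\zeta$ polynomial in $d$. Let $t\ge\zeta$. If the partition into triples exists, then $P\ge e^{-(t+\zeta)d/3}$. Otherwise $P\le d^de^{-(t-\zeta)(d/3+1)}$. For $t=(d+1)\zeta+4d^2$, the logarithms of these bounds differ by more than $2d$, and the input has size polynomial in $d$. The supposed algorithm would give $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$. \hfill$\Box$

\subsection{Proof of Proposition \ref{p-eff}}\label{a-eff}

We write $\kappa$ for a quantity bounded by an absolute power of $d/\delta$, and $\Lambda$ for one bounded by an absolute power of $d/(\delta\varepsilon)$. Their values may change between occurrences. Since $m_j=1$, the numbers $s_j=\ln w_j$ and their order do not depend on $\rr$.

\medskip
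\emph{Lemma 2:} Let $\Delta=1+\max_js_j-\min_js_j$. On $\RR_d(\delta)$, the first three derivatives of $\ln c_{\rr}(\uu)$ in $\rr$ have norms at most $B(\uu)=\kappa\Delta^3(1+\sum_jw_j)$.

\emph{Proof of Lemma 2:} We have $\|R^{-1}\|\le2/\delta$ and $\delta\le\nu_j\le1/\delta$. So $\bar Q$ is holomorphic and bounded by $\kappa$ on a complex ball of radius $1/\kappa$ around $\rr$.

Let $A$ be the principal submatrix of $\bar Q+\delta^{-2}I$ on $\{0,\ldots,k\}$. Its entries $A_{j0}$, $j\ge1$, vanish for every parameter value, and all others lie in $[\delta^2,\kappa]$. Hence $A^2\le\kappa A$ entrywise, and for $t>0$,
$$
tAe^{tA}=tA+\sum_{i\ge1}\frac{t^{i+1}A^{i+1}}{i!}\le(1+\kappa t)e^{tA}.
$$
This bounds the logarithmic derivative in $t$ of each nonzero entry of $e^{tA}$ by $1/t+\kappa$. Integrating gives $e^{(1+h)tA}\le e^{h(1+\kappa t)}e^{tA}$ for $h>0$.

Let $A'$ correspond to a complex parameter at distance $\eta\le1/\kappa$ from $\rr$. Then $|A'-A|\le\kappa\eta A$ entrywise, and comparing power series gives
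$$
|e^{tA'}-e^{tA}|\le e^{(1+\kappa\eta)tA}-e^{tA}\le\{e^{\kappa\eta(1+t)}-1\}e^{tA}.
$$

By (\ref{eq-part}), $\ln c_{\rr}$ equals $-L+\ln P$ plus a term free of $\rr$, where $L=\sum_jr_jb_j$ and $P=\sum_\pi\prod_{B\in\pi}\omega_B>0$. There are no hidden states, so $v=e_0^\top$. Thus $L$ and $P$ are polynomials of degree at most $\kappa$ in the off-diagonal entries of $\bar Q$ and the entries of the matrices $e^{tA}$, with $t=s_{k+1}-s_k\le\Delta$. Their coefficients are nonnegative and free of $\rr$. On a complex ball of radius $1/(\kappa\Delta)$, both $L$ and $P$ therefore change by a relative amount of at most $1/2$. On this ball, $\ln c_{\rr}$ is holomorphic and changes by at most $1+L\le1+\sum_jw_j$. Cauchy's estimates complete the proof. \hfill$\Box$

\medskip
\emph{Proof of Proposition \ref{p-eff}:} A real ball of radius $1/\kappa$ around $\rr$ lies in $\RR_d(\delta/2)$, and we apply Lemma 2 there. Each $w_j$ is standard exponential under every parameter value, so every fixed moment of $B$ and of $\|g\|$ is at most $\kappa$ throughout the ball. Also, $\min(w_i,w_j)$ is exponential with rate $2/(1+R_{ij})$. Hence $\E g=\rr$ and $\E\|g-\rr\|^2\le4p$.

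\emph{Information.} The third derivative of $c_{\rr}$ is bounded by $\kappa B^3c_{\rr}$. Taylor's formula with integral remainder and Fubini's theorem therefore let us expand the identities $\int c_{\rr}=1$ and $\int gc_{\rr}=\rr$ to second order under the integral. With $\psi=\nabla\ln c_{\rr}$, this gives
$$
\E\psi=0,\qquad\II=\E\psi\psi^\top=-\E\nabla\psi,\qquad\E(g-\rr)\psi^\top=I .
$$
For a unit vector $z$, the last identity and the Cauchy--Schwarz inequality give $1\le4p\,z^\top\II z$. So $\|\II\|$ and $\|\II^{-1}\|$ are at most $\kappa$.

\emph{Expansion.} Let a bar denote a sample mean. By the Chebyshev and Markov inequalities, with probability at least $1-\varepsilon/2$,
$$
\|\tilde\rr-\rr\|+\|\bar\psi\|+\|\overline{\nabla\psi}+\II\|+\|\overline{\psi\psi^\top}-\II\|\le\Lambda n^{-1/2},\qquad\overline{B^2}\le\Lambda .
$$
If $c$ is large enough, $\tilde\rr$ and its shifts in step 2 then lie in the ball. All $n(p+1)$ likelihood evaluations succeed, except with probability at most $\varepsilon/4$. In that case Lemma 2 shows that $\hat\psi_t$ is within $\kappa B(\UU_t)n^{-2}$ of the exact score at $\tilde\rr$. Taylor expansion around $\rr$ gives
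$$
\frac1n\sum_t\hat\psi_t=\bar\psi-\II(\tilde\rr-\rr)+O(\Lambda n^{-1}),\qquad
\frac1n\sum_t\hat\psi_t\hat\psi_t^\top=\II+O(\Lambda n^{-1/2}).
$$
The vector on the left is $O(\Lambda n^{-1/2})$, and the matrix on the right has inverse $\II^{-1}+O(\Lambda n^{-1/2})$. Hence $\hat\rr=\rr+\II^{-1}\bar\psi+O(\Lambda n^{-1})$.

\emph{Running time.} Let $L$ now be the function (\ref{eq-L}) for the $(i,j)$ margin. For $t\ge0$, homogeneity gives
$$
\P(Y_j>Y_i+t)=\int_{-\infty}^\infty\p_iL(x,x+t)e^{-L(x,x+t)}\,\df x=\frac{\p_iL(0,t)}{L(0,t)}\ge e^{-\kappa t}\,\P(Y_j>Y_i).
$$
The inequality follows from (\ref{eq-biv}), $\P_i(T_j>t)\ge e^{-|q_{ii}|t}$ and $L(0,t)\le e^tL(0,0)$. Hence $\P(|Y_i-Y_j|\le t)\le\kappa t$. Together with the exponential law of the $w_j$, this shows that every input in step 2 has size at most $n$, except with probability at most $\kappa n2^{-n}\le\varepsilon/4$. Proposition \ref{p-alg} then bounds the running time by a power of $n$. Steps 1 and 3 need only polynomially many digits, and their rounding errors are absorbed in the remainder above.

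\emph{Normal limit.} Take $\varepsilon=n^{-c'}$ with $c'$ small. The remainder, multiplied by $\sqrt n\,\|\II^{1/2}\|$, tends to zero. The variable $z^\top\II^{-1/2}\psi$ has mean zero, variance one and third absolute moment at most $\kappa=o(\sqrt n)$. Lyapunov's theorem gives the result. \hfill$\Box$

\end{document}
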